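\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\GL}{\mathrm{GL}}

\title{Extended Symmetries of $\Z^d$-Substitution Subshifts in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

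\begin{document}

\begin{abstract}
We study the extended symmetries of $\Z^d$-shifts generated by aperiodic primitive block substitutions. Bustos-Gajardo, Luz and Ma\~nibo gave an algorithm for those that have radius zero and shuffle supertiles. We show that, in each fixed dimension, all extended symmetries with a given linear part commuting with the inflation can be listed in deterministic polynomial time. Their radius is unrestricted, and the linear part is written in binary. For hypercubic substitutions this covers every matrix in $\GL(d,\Z)$. If moreover the reduced substitution is aperiodic, we compute the whole normaliser in polynomial time. This fails without an additional hypothesis: we construct planar substitutions whose normalisers need exponentially many generators.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group $\mathcal C(\X)$ of a $\Z^d$-subshift $\X$ consists of the homeomorphisms that commute with all shifts $\sigma_n$. Rotations, reflections and shears are recorded by the larger group $\NN(\X)$ of \emph{extended symmetries}. These are the homeomorphisms $\Phi$ with $\Phi\sigma_n=\sigma_{An}\Phi$ for some $A\in\GL(d,\Z)$, the \emph{linear part} of $\Phi$; see \cite{BRY}. When $\X$ is given by a substitution, one would like to compute these groups, and to know the cost of doing so.

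For constant-length substitutions in dimension one, Coven, Quas and Yassawi \cite{CQY} showed how to compute automorphisms and conjugacies; see also \cite{MY}. In higher dimensions, the normaliser is understood for bijective substitutions \cite{B,BLM23} and for a class of polytope substitutions \cite{Cab}. Cabezas and Leroy \cite{CL} proved that conjugacy is decidable for aperiodic primitive substitutions with a common inflation matrix $Q$, which also handles any single linear part commuting with $Q$. Their procedure bounds the radius and searches through block maps, and it gives no polynomial bound on the running time. Cabezas and Petite \cite{CP} found substitutions with infinitely many linear parts, and asked for an algorithm that recognises them.

The starting point of this paper is \cite[Thm.~1]{BLM25}. There, Bustos-Gajardo, Luz and Ma\~nibo use minimal sets to compute the \emph{supertile-shuffling} extended symmetries of an aperiodic primitive block substitution with column number $1<c_\theta<|\A|$. Such symmetries have radius zero, and their linear parts are signed permutation matrices commuting with $Q$. The criterion is applied to each permutation of the alphabet and each minimal set, and no bound on the running time is given.

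We remove the restrictions on the radius, the supertiles and the column number, allow every matrix commuting with $Q$, and obtain polynomial running time. Call a homeomorphism $\Phi$ between two subshifts an \emph{$A$-conjugacy} if $\Phi\sigma_n=\sigma_{An}\Phi$ for all $n$. Write $|\theta|$ for the number of entries in the table defining $\theta$. The following result is proved in Sections~\ref{sec:offset} and~\ref{sec:test}.

\begin{theorem}\label{thm:main}
Fix $d$. Let $\theta$ and $\vartheta$ be aperiodic primitive block $\Z^d$-substitutions on $\A$ and $\B$ with the same inflation matrix $Q$, and let $A\in\GL(d,\Z)$ commute with $Q$. Up to shifts, there are at most $(|\A||\B|)^{\gamma}$ $A$-conjugacies $\X_\theta\to\X_\vartheta$, where $\gamma$ depends only on $d$. A deterministic algorithm lists them in time polynomial in $|\theta|$, $|\vartheta|$ and $\log\|A\|$.

In particular, the elements of $\NN(\X_\theta)$ with linear part $A$ can be listed, up to shifts, in polynomial time.
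\end{theorem}

Each map is output as a finite description of a point and its image, which determines it by minimality. When $\theta$ is \emph{hypercubic}, meaning that $Q$ is scalar, the theorem applies to every $A\in\GL(d,\Z)$.

Two difficulties appear for $d\ge2$. The first is to find the translation that a symmetry induces on the odometer. In dimension one it is controlled by the finitely many asymptotic orbits \cite{BDH,DDMP}. We replace these by pairs of points whose limiting set of differences, in a suitable slice, lies in a half-space. We then show that enough of these half-spaces have integer normals of polynomial size. The second difficulty is that the image of a tile under $A$ can meet exponentially many tiles. We deal with this by an identity test based on linear algebra.

In Section~\ref{sec:full}, we turn to the whole group. Identify two letters $a,b$ when the proportion of positions at which $\theta^k(a)$ and $\theta^k(b)$ differ tends to zero. The induced substitution is the \emph{reduction} of $\theta$, a notion due to Host and Parreau \cite{HP}. A bijective substitution is its own reduction.

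\begin{theorem}\label{thm:full}
Fix $d$. Let $\theta$ be a primitive hypercubic $\Z^d$-substitution on $\A$ whose reduction is aperiodic. Then $|\NN(\X_\theta)/\Z^d|\le|\A|^{\gamma}$, where $\gamma$ depends only on $d$. Coset representatives and their multiplication table can be computed in time polynomial in $|\theta|$.
\end{theorem}

In Section~\ref{sec:counter}, we show that no algorithm can write down generators of the normaliser in polynomial time for all hypercubic substitutions. This is why the matrix is part of the input in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:counter}
For every $m\ge2$, there is an aperiodic primitive $2\times2$ block substitution $\theta$ on at most $2m+2$ letters such that every generating set of $\NN(\X_\theta)$ has more than $(2^m-1)/24$ elements.
\end{theorem}

We do not treat linear parts that fail to commute with $Q$, which can occur when the block is not a cube. Nor do we settle whether finiteness of $\NN(\X_\theta)/\Z^d$ can be decided in polynomial time in general. The degrees of our polynomials grow quickly with $d$, and we have not tried to optimise them.

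\section{Preliminaries}

Throughout, $d$ is fixed, rational numbers are written in binary, $|\cdot|$ is the Euclidean norm, and $E=\{-1,0,1\}^d$. A quantity is \emph{small} if it is bounded by a power of the alphabet sizes whose exponent depends only on $d$. All such exponents can be read off from the proofs.

\subsection{Shifts and substitutions}

The shifts act by $(\sigma_nx)_m=x_{m+n}$. Let $Q=\operatorname{diag}(\ell_1,\dots,\ell_d)$ with integers $\ell_i\ge2$, and put $\D^{(k)}=\Z^d\cap Q^k[0,1)^d$ and $\D=\D^{(1)}$. A \emph{block substitution} is given by its \emph{columns} $\theta_j\colon\A\to\A$, $j\in\D$. It acts on configurations by $\theta(x)_{Qn+j}=\theta_j(x_n)$, so that $\theta\sigma_n=\sigma_{Qn}\theta$. The columns of $\theta^k$ are written $\theta^k_j$, $j\in\D^{(k)}$.

The shift $\X_\theta$ consists of the configurations all of whose finite patterns occur in supertiles $\theta^k(a)$. The substitution is \emph{primitive} if, for some $k$, each $\theta^k(a)$ contains all letters; then $\X_\theta$ is minimal. It is \emph{aperiodic} if no point of $\X_\theta$ has a non-zero period.

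\begin{fact}[\cite{Sol}; see also {\cite[Sec.~2]{CL}}]\label{fact:rec}
If $\theta$ is aperiodic and primitive, then $(j,x)\mapsto\sigma_j\theta(x)$ is a homeomorphism $\D\times\X_\theta\to\X_\theta$.
\end{fact}

For $k\in\D^{(p)}$, the definition of $\theta$ shows that
\begin{equation}\label{eq:seed}
\text{the restriction of $\sigma_k\theta^p(x)$ to $[-2^p,2^p]^d$ depends only on $x|_E$.}
\end{equation}
Call $x\in\X_\theta$ \emph{cyclic} if $x=\sigma_k\theta^p(x)$ for some $p\ge1$ and $k\in\D^{(p)}$. Applying \eqref{eq:seed} to the iterates of this identity, we see that $x$ is determined by its \emph{code} $(p,k,x|_E)$. In a code, $p$ is written in unary.

\begin{lemma}\label{lem:cyclic}
Let $\theta$ be primitive, let $s\in[0,1)^d$, and suppose that $(Q^p-I)s\in\Z^d$ with $p\ge1$ minimal. The map $\Theta_s=\sigma_{(Q^p-I)s}\theta^p$ has at least one and at most $|\A|^{3^d}$ periodic points in $\X_\theta$. They are cyclic, and their codes can be computed in time polynomial in $|\theta|$ and $p$.
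\end{lemma}

\begin{proof}
Each $\sigma_j\theta$, $j\in\D$, induces a self-map of $\mathcal L=\{x|_E:x\in\X_\theta\}$. By primitivity, compositions of these maps lead from any element of $\mathcal L$ to any other. Hence $\mathcal L$ is found by a graph search that starts from a pattern in some $\theta^2(a)$.

We have $\Theta_s^r=\sigma_{(Q^{pr}-I)s}\theta^{pr}$ with $(Q^{pr}-I)s\in\D^{(pr)}$. In particular, $\Theta_s$ is a composition of $p$ maps $\sigma_j\theta$, and its action on $\mathcal L$ can be computed. If $\Theta_s^r$ fixes the pattern $x|_E$, then by \eqref{eq:seed} the points $\Theta_s^{rm}(x)$ converge to the unique fixed point of $\Theta^r_s$ with this central pattern. So the periodic points in $\X_\theta$ correspond to those in $\mathcal L$.
\end{proof}

\subsection{Extended symmetries}

By the Curtis--Hedlund--Lyndon theorem in the form of \cite[Prop.~3]{BRY}, an $A$-conjugacy $\Phi$ is \emph{local}: for some $r$, the letter $\Phi(x)_{An}$ is a function of the pattern of $x$ on $n+[-r,r]^d$. The same holds for $\Phi^{-1}$, with $A^{-1}$ in place of $A$. We also use the following result, without any quantitative information.

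\begin{fact}[\cite{CL}]\label{fact:finite}
If $\theta$ is aperiodic and primitive, then $\mathcal C(\X_\theta)/\Z^d$ is finite.
\end{fact}

Hence, for each $A$, the $A$-conjugacies between two such shifts fall into finitely many classes modulo shifts.

\subsection{Pair graph and difference sets}

The \emph{pair graph} of $\theta$ has as vertices the pairs $(a,b)$ of distinct letters. It has an edge labelled $j$ from $(a,b)$ to $(\theta_ja,\theta_jb)$ whenever the latter is a vertex. The \emph{difference set} $\Delta(a,b)\subseteq[0,1]^d$ is the compact set of all sums $\sum_{k\ge1}Q^{-k}j_k$, where $j_1,j_2,\dots$ label an infinite path from $(a,b)$. Put $\Delta(a,a)=\varnothing$. For $x,x'\in\X_\theta$, define the closed set
\[
\Delta(x,x')=\bigcup_{n\in\Z^d}\bigl(n+\Delta(x_n,x'_n)\bigr)\subseteq\R^d .
\]
It satisfies
\[
\Delta(\sigma_nx,\sigma_nx')=\Delta(x,x')-n,\qquad \Delta(\theta x,\theta x')=Q\,\Delta(x,x').
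\]
By K\"onig's lemma, $\Delta(x,x')$ is the intersection over $k$ of the decreasing closed sets
\[
\bigcup\bigl\{Q^{-k}(n+[0,1]^d):(\theta^kx)_n\ne(\theta^kx')_n\bigr\}.
\]
Thus, along any given sequence of integers $k\to\infty$,
\begin{equation}\label{eq:limit}
v\in\Delta(x,x')\iff v=\lim Q^{-k}n_k\text{ for some $n_k$ with }(\theta^kx)_{n_k}\ne(\theta^kx')_{n_k}.
\end{equation}
Note also that $\Delta(x,x')\cap(-1,2)^d$ depends only on $x|_E$ and $x'|_E$, and is empty if these agree.

Write $a\approx b$ if $\Delta(a,b)=\varnothing$, that is, if $\theta^k(a)=\theta^k(b)$ for large $k$. This equivalence relation can be read off from the pair graph, and we denote its classes by $[a]$. If $\theta$ is aperiodic and primitive, then it is injective on $\X_\theta$ by Fact~\ref{fact:rec}. Therefore
\begin{equation}\label{eq:inj}
x\mapsto([x_n])_{n\in\Z^d}\quad\text{is injective on }\X_\theta .
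\end{equation}

\section{Offsets of extended symmetries}\label{sec:offset}

In this section and the next, $\theta$, $\vartheta$ and $A$ are as in Theorem~\ref{thm:main}.

\subsection{Offsets and difference sets}

The first part of the next statement is the renormalisation argument used in \cite{HP,ST,Cab,CL}. Up to sign, the vector $s$ is the $\kappa$-value of \cite{CQY,BRY}, read as a real vector.

\begin{proposition}\label{prop:offset}
For every $A$-conjugacy $\Phi\colon\X_\theta\to\X_\vartheta$ there is a unique $s\in\Q^d$, called its \emph{offset}, such that, for some $p\ge1$, we have $(Q^p-I)s\in\Z^d$ and
\begin{equation}\label{eq:commute}
\Phi\,\theta^p=\sigma_{(Q^p-I)s}\,\vartheta^p\,\Phi .
\end{equation}
The offset of $\sigma_m\Phi$ is $s-m$. For all $x,x'\in\X_\theta$,
\begin{equation}\label{eq:equivariant}
\Delta(\Phi x,\Phi x')=A\,\Delta(x,x')+s .
\end{equation}
\end{proposition}

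\begin{proof}
On both shifts, let $\pi(x)\in\Z^d/Q\Z^d$ be the class of the digit $j$ given by Fact~\ref{fact:rec}. Since $AQ=QA$, the function $\pi(\Phi x)-A\pi(x)$ is well defined. It is continuous and shift-invariant, hence constant. So $\Phi(\theta\X_\theta)=\sigma_k\vartheta\X_\vartheta$ for some $k$, and $\Phi_1=\vartheta^{-1}\sigma_{-k}\Phi\theta$ is again an $A$-conjugacy.

The class of $\Phi_1$ modulo shifts depends only on the class of $\Phi$. It also determines that class, since $\Phi$ is determined by its restriction to $\theta\X_\theta$. Thus $\Phi\mapsto\Phi_1$ permutes the finitely many classes. Iterating gives $\Phi\theta^p=\sigma_{k'}\vartheta^p\Phi$ for some $p$ and $k'$, and we put $s=(Q^p-I)^{-1}k'$. By induction, \eqref{eq:commute} holds for all multiples of $p$ with the same $s$, so aperiodicity gives uniqueness. The offset of $\sigma_m\Phi$ is found from $\vartheta^p\sigma_m=\sigma_{Q^pm}\vartheta^p$.

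Let $k$ be a multiple of $p$, and suppose that $\theta^kx$ and $\theta^kx'$ differ at $n$. As $\Phi^{-1}$ is local, their images under $\Phi$ differ at a position $An+O(1)$. By \eqref{eq:commute}, the points $\vartheta^k\Phi x$ and $\vartheta^k\Phi x'$ then differ at $An+(Q^k-I)s+O(1)$. Multiplying by $Q^{-k}$ and using \eqref{eq:limit} gives the inclusion $\supseteq$ in \eqref{eq:equivariant}. Locality of $\Phi$ gives the other inclusion in the same way.
\end{proof}

\subsection{Supporting vectors}

Fix an eigenvalue $q$ of $Q$, and write $\R^d=S\oplus V\oplus F$. Here $V$ is the eigenspace of $q$, while $S$ and $F$ are the sums of the eigenspaces of the smaller and the larger eigenvalues. These are coordinate subspaces, and $A$ preserves each of them. The components of a vector $v$ are $v_S,v_V,v_F$. For $w\in S$, let $G_w=\{v:v_S=w\}$. In the hypercubic case, $V=G_0=\R^d$.

Consider the vertices of the pair graph of $\theta$ at which an infinite path starts. For each of them, choose one edge leading to such a vertex. Following the chosen edges gives rational points $v(a,b)\in\Delta(a,b)$. Let $\W$ be the set of classes of the $v(a,b)_S$ modulo $\Z^d$. Then $|\W|\le|\A|^2$ and $Q\W\subseteq\W$, and $\W$ is computable in polynomial time. We write $w\in\W$ also for representatives.

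\begin{definition}
A vector $\lambda\in V$ is \emph{supporting} if there are $w\in\W$ and $x,x'\in\X_\theta$ such that $\Delta(x,x')\cap G_w$ is non-empty and $v\mapsto\lambda\cdot v$ attains a minimum on it.
\end{definition}

\begin{proposition}\label{prop:span}
The space $V$ is spanned by supporting integer vectors of small norm.
\end{proposition}

The proof needs three lemmas. The first turns a local contact into a global one.

\begin{lemma}\label{lem:blowup}
Let $w\in\W$, $v\in\Delta(x,x')\cap G_w$, $\xi\in V\oplus F$ and $C\ge0$. Suppose that $\xi\cdot(z-v)\ge-C|z-v|^2$ for all $z\in\Delta(x,x')\cap G_w$ near $v$. Then $\xi_V$ is supporting.
\end{lemma}

\begin{proof}
Write $Q^kv=m_k+v_k$ with $m_k\in\Z^d$ and $v_k\in[0,1)^d$. The pair $(\sigma_{m_k}\theta^kx,\sigma_{m_k}\theta^kx')$ has difference set $\Delta_k=Q^k\Delta(x,x')-m_k$, which contains $v_k$. Pass to a subsequence along which these pairs converge, $v_k\to v_*$, and $(v_k)_S$ equals a constant $w_*\in\W$. Let $\Delta_*$ be the difference set of the limit pair. On each bounded set, $\Delta_k=\Delta_*$ for large $k$. In particular, $v_*\in\Delta_*\cap G_{w_*}$.

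Let $z\in\Delta_*\cap G_{w_*}$. For large $k$, the point $z_k=v+Q^{-k}(z-v_k)$ lies in $\Delta(x,x')\cap G_w$. Since $z-v_k\in V\oplus F$, we have $q^k(z_k-v)\to(z-v_*)_V$. Multiply the assumed inequality for $z_k$ by $q^k$ and let $k\to\infty$. This gives $\xi_V\cdot(z-v_*)\ge0$.
\end{proof}

Next, we slide a ball against a difference set. The device is familiar from Bony's maximum principle \cite{Bony}; here the finiteness of the alphabet makes it quantitative. Put $K=|\A|^{3^d}$.

\begin{lemma}\label{lem:slide}
For every non-zero $u\in V\cap\Z^d$, there is a supporting $\lambda\in V$ with $|\lambda|\le1$ and $|\lambda\cdot u|\ge K^{-2}$.
\end{lemma}

\begin{proof}
We first show that some $\Delta(x,x')$ is not invariant under translation by $u$. Suppose otherwise, and let $x\in\X_\theta$ and $n\in\Z^d$. Two of the points $\sigma_{iu}x$, $0\le i\le K$, agree on $n+E$. Their difference set misses $n+[0,1]^d$, and hence misses $n+\Z u+[0,1]^d$. So the sequence $([x_{n+iu}])_{i\in\Z}$ has a period at most $K$. As $n$ was arbitrary, \eqref{eq:inj} gives $\sigma_{K!u}x=x$, contrary to aperiodicity.

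After changing the sign of $u$ if necessary, we therefore have $v\in\Delta(x,x')$ and $v-u\notin\Delta(x,x')$ for some $x,x',v$. The second condition is open. So we may assume that the path defining $v$ eventually follows the chosen edges, and then $(Q^kv)_S\in\W$ for large $k$. Apply $\theta^k$ for such a large $k$ and rename. We obtain a difference set $\Delta$ and a point $v\in\Delta$ with $w=v_S\in\W$, such that $v-q^ku$ has distance at least $1$ from $\Delta$.

For $z\in G_w$, let $\varphi(z)=\min\{1,\operatorname{dist}(z,\Delta\cap G_w)\}$. For $i\in\Z$, the value $\varphi(v-iu)$ is determined by the patterns of $x$ and $x'$ on $\lfloor v\rfloor-iu+E$. So there are at most $K^2$ such values, and $0$ and $1$ are among them. They leave a gap of length at least $K^{-2}$ in $[0,1]$, which must be crossed as $i$ goes from $q^k$ to $0$. Hence $\varphi(z+u)\le\varphi(z)-K^{-2}$ for some $z\in G_w$.

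Since $\varphi$ is Lipschitz, there is a point $z_0$ of the segment $[z,z+u]$ such that $t\mapsto\varphi(z_0+tu)$ has a derivative at $t=0$ and this derivative is at most $-K^{-2}$. The derivative is non-zero, so $\rho=\varphi(z_0)$ lies in $(0,1)$. Let $v'$ be a point of $\Delta\cap G_w$ nearest to $z_0$, and put $\xi=(v'-z_0)/\rho\in V\oplus F$. We have $\varphi(z_0+tu)\le|z_0+tu-v'|$ with equality at $t=0$. The derivative therefore equals $-\xi\cdot u$, and $\xi_V\cdot u=\xi\cdot u\ge K^{-2}$.

Finally, every $z'\in\Delta\cap G_w$ satisfies $|z'-z_0|\ge\rho$, that is, $\xi\cdot(z'-v')\ge-|z'-v'|^2/(2\rho)$. By Lemma~\ref{lem:blowup}, $\lambda=\xi_V$ is supporting.
\end{proof}

For $\lambda\in V\cap\Z^d$ and rational $w\in S$, let $\M_\theta(w,\lambda)\subseteq\R/\Z$ be the set of classes of the numbers
\[
\min\{\lambda\cdot v: v\in\Delta(a,b)\cap G_{w'}\},
\]
where $a,b\in\A$, the point $w'\in S\cap[0,1]^d$ is congruent to $w$ modulo $\Z^d$, and the intersection is non-empty. This set has at most $M=2^d|\A|^2$ elements. Suppose that $\lambda\cdot v$ attains a minimum on the intersection of $G_w$ with a union of sets $n+\Delta(a,b)$. Then this minimum is also the minimum on one of the pieces, so its class belongs to $\M_\theta(w,\lambda)$.

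\begin{lemma}\label{lem:round}
Let $\lambda$ be supporting and $h>0$. Every $\lambda'\in V\cap\Z^d$ with $\|\lambda'-h\lambda\|_\infty<1/(d(M+2))$ is supporting.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ attains its minimum on $\Delta(x,x')\cap G_w$ at $v$, where $w\in\W$. After a shift, $v\in[0,1)^d$. For $r\ge1$, let
\[
\Delta^{(r)}=G_w\cap\bigcup_{n\in[-r,r-1]^d}\bigl(n+\Delta(x_n,x'_n)\bigr),\qquad \mu_r=\min_{z\in\Delta^{(r)}}\lambda'\cdot z .
\]
These sets increase with $r$ and contain $v$. For $r\le M+1$ and $z\in\Delta^{(r)}$, we have
\[
\lambda'\cdot(z-v)\ge(\lambda'-h\lambda)\cdot(z-v)>-1 .
\]
So the numbers $\mu_1\ge\dots\ge\mu_{M+1}$ lie in $(\lambda'\cdot v-1,\lambda'\cdot v]$. Their classes belong to $\M_\theta(w,\lambda')$, whence $\mu_r=\mu_{r+1}$ for some $r$. Now $\Delta^{(r+1)}$ contains a neighbourhood of $\Delta^{(r)}$ in $\Delta(x,x')\cap G_w$. A point at which $\mu_r$ is attained is thus a local minimum of $\lambda'$, and Lemma~\ref{lem:blowup} applies with $C=0$.
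\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
Suppose that we have fewer than $\dim V$ independent supporting integer vectors, all of small norm. By Cramer's rule, some non-zero $u\in V\cap\Z^d$ of small norm is orthogonal to them. Take $\lambda$ from Lemma~\ref{lem:slide}, and let $R=1+\max\{d(M+2),\,K^2\|u\|_1\}$. Dirichlet's approximation theorem gives an integer $1\le h\le R^d$ and $\lambda'\in V\cap\Z^d$ with $\|\lambda'-h\lambda\|_\infty\le1/R$. The vector $\lambda'$ has small norm, and it is supporting by Lemma~\ref{lem:round}. Moreover, $|\lambda'\cdot u|\ge K^{-2}-\|u\|_1/R>0$, so $\lambda'$ is independent of the earlier vectors. Starting from the empty family, we finish after at most $d$ steps.
\end{proof}

\subsection{A short list of offsets}

For a rational vector $w$, let $o(w)$ be the size of the orbit $\{Q^kw\bmod\Z^d:k\ge0\}$.

\begin{lemma}\label{lem:LP}
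The set $\M_\theta(w,\lambda)$ lies in $\Q/\Z$, and it can be computed in time polynomial in $|\theta|$, $o(w)$ and the bit lengths of $w$ and $\lambda$. Each of its elements has an orbit of size at most $M\,o(w)$ under multiplication by $q$.
\end{lemma}

\begin{proof}
Form a graph whose vertices are the triples $(a,b,w')$, where $a\ne b$ and $w'\in S\cap[0,1]^d$ is congruent to a point of the orbit of $w$. Draw an edge labelled $j$ from $(a,b,w')$ to $(\theta_ja,\theta_jb,Qw'-j_S)$ whenever this is a vertex. There are at most $M\,o(w)$ vertices. The points of $\Delta(a,b)\cap G_{w'}$ are exactly the sums $\sum Q^{-k}j_k$ along infinite paths from $(a,b,w')$. On such a point, $\lambda$ takes the value $\sum q^{-k}\lambda\cdot j_k$.

Delete the vertices at which no infinite path starts. The required minima $\mu(\alpha)$, indexed by the remaining vertices, satisfy
\[
q\,\mu(\alpha)=\min\bigl\{\lambda\cdot j+\mu(\beta):\alpha\xrightarrow{\,j\,}\beta\bigr\}.
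\]
This gives the bound on the orbits. Any solution of the inequalities $q\mu(\alpha)\le\lambda\cdot j+\mu(\beta)$ is bounded above by every path sum. So the minima form the largest solution of these inequalities. It is rational, and linear programming finds it in polynomial time \cite{Schr}.
\end{proof}

\begin{proposition}\label{prop:list}
In polynomial time, one can compute a set $\mathcal S\subset\Q^d/\Z^d$ of small cardinality that contains the offset of every $A$-conjugacy, and such that $o(s)$ is small for all $s\in\mathcal S$.
\end{proposition}

\begin{proof}
We treat the eigenvalues of $Q$ in increasing order. Suppose that we have a list with these properties for the component $s_S$. For each of its entries, we construct such a list for $s_V$.

Let $\Phi$ have offset $s$. Let $\lambda\in V\cap\Z^d$ be supporting, with its minimum on $\Delta(x,x')\cap G_w$ attained at $v$. By \eqref{eq:equivariant}, the vector $\lambda^*=(A^{-1})^{\mathsf T}\lambda\in V\cap\Z^d$ attains its minimum on $\Delta(\Phi x,\Phi x')\cap G_{Aw+s_S}$ at $Av+s$. Since $\lambda^*\cdot(Av+s)=\lambda\cdot v+\lambda\cdot A^{-1}s_V$, we get
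\begin{equation}\label{eq:cong}
\lambda\cdot A^{-1}s_V\in\M_\vartheta(Aw+s_S,\lambda^*)-\M_\theta(w,\lambda)\pmod\Z .
\end{equation}
As $o(Aw+s_S)\le|\W|\,o(s_S)$ is small, Lemma~\ref{lem:LP} computes the right-hand side in polynomial time.

We need not decide which vectors are supporting. Run through all bases $\lambda_1,\dots,\lambda_e$ of $V$ made of integer vectors within the bound of Proposition~\ref{prop:span}. For each basis, run through all $w_1,\dots,w_e\in\W$, and all $r_i$ in the right-hand side of \eqref{eq:cong} for $(w_i,\lambda_i)$. The number of choices is small. For each choice, the congruences $\lambda_i\cdot A^{-1}s_V\equiv r_i$ have exactly $\delta=|\det(\lambda_1,\dots,\lambda_e)|$ solutions modulo $V\cap\Z^d$. The number $\delta$ is small, and we list all these solutions. By Proposition~\ref{prop:span}, the true component $s_V$ appears in the list.

If $s_V$ solves the congruences for $(r_i)$, then $Q^ks_V$ solves them for $(q^kr_i)$. So $o(s_V)$ is at most $\delta$ times the product of the orbit sizes of the $r_i$, which is small by Lemma~\ref{lem:LP}. Finally, $o(s_S+s_V)\le o(s_S)\,o(s_V)$, and there are at most $d$ stages.
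\end{proof}

\section{Testing a candidate}\label{sec:test}

\subsection{Regular functions}

A \emph{representation} is a map $\mathbf f\colon\Z^d\to\Q^m$ that satisfies $\mathbf f(Qn+j)=B_j\mathbf f(n)$ for some rational matrices $B_j$, $j\in\D$. It is specified by these matrices and by $\mathbf f|_E$. The map $n\mapsto\lfloor Q^{-1}n\rfloor$ reaches $E$ in logarithmically many steps, so $\mathbf f(n)$ can be evaluated in polynomial time. A \emph{regular function} is a rational linear combination of the coordinates of a representation; compare \cite{AS}. Its \emph{sections} $(\Lambda_jf)(n)=f(Qn+j)$ are combinations of the same coordinates.

Let $x$ be cyclic with code $(p,k,x|_E)$. The digits $j_0,\dots,j_{p-1}$ of $k$ give points $x^{(i)}=\sigma_{j_i}\theta(x^{(i+1)})$ with $x^{(0)}=x^{(p)}=x$. For $j\in\D$, the pattern of $x^{(i)}$ on $Qn+j+E$ is determined by that of $x^{(i+1)}$ on $n+E$. Hence the indicator functions of the sets $\{n:(\sigma_nx^{(i)})|_E=P\}$, for $0\le i<p$ and $P\in\A^E$, form a representation. By \eqref{eq:seed}, it can be computed from the code in polynomial time.

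The next lemma is the classical zero test for weighted automata \cite{Sch}, extended to translates.

\begin{lemma}\label{lem:relations}
Given regular functions $g_1,\dots,g_r$ and $c_1,\dots,c_r\in\Z^d$, one can compute in polynomial time a finite set $T\subset\Z^d$ with the following property. Every linear combination of the functions $g_i(\,\cdot+c_i)$ that vanishes on $T$ vanishes identically.
\end{lemma}

\begin{proof}
Let $\mathbf f$ be a representation and $c\in\Z^d$. The vectors $c^{(k)}=\lfloor Q^{-k}c\rfloor$ take $O(\log(2+|c|))$ values. For $j\in\D$ and $e\in\{0,1\}^d$, we have $j+c^{(k)}+e=Q(c^{(k+1)}+e')+j'$ with $j'\in\D$ and $e'\in\{0,1\}^d$. So the maps $\mathbf f(\,\cdot+c^{(k)}+e)$ together form a representation of polynomial size. Juxtaposing such representations, we may assume that all our translates come from a single $\mathbf f\colon\Z^d\to\Q^m$.

Start with $T=E$. Add a point $Qn+j$, with $n\in T$ and $j\in\D$, for as long as this enlarges the span of $\mathbf f(T)$. The process stops after at most $m$ additions. The span is then invariant under all $B_j$, so it contains $\mathbf f(n)$ for every $n$.
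\end{proof}

Thus we can find all linear relations between translates, and a point in the support of any non-zero regular function. Composition with $A$ needs a further idea, since the natural representation of $g(A\,\cdot)$ involves exponentially many carries. We keep only as many carries as the other side of the identity has dimensions. A related pruning of linear equations is used in \cite{LS}.

\begin{proposition}\label{prop:equal}
Given regular functions $f,g$, a matrix $A\in\GL(d,\Z)$ commuting with $Q$, and $c\in\Z^d$, one can decide in polynomial time whether $f(n)=g(An+c)$ for all $n\in\Z^d$.
\end{proposition}

\begin{proof}
The \emph{error} of a triple $(f',g',c')$ is the function $\varepsilon(n)=f'(n)-g'(An+c')$. For $j\in\D$, write $Aj+c'=Qc''+j'$ with $j'\in\D$, and call $(\Lambda_jf',\Lambda_{j'}g',c'')$ a \emph{child} of the triple. Since $AQ=QA$, its error is $\Lambda_j\varepsilon$.

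We maintain a list of triples $(f_i,g_i,c_i)$, initially empty, and a queue, which initially holds $(f,g,c)$. A triple $(f',g',c')$ taken from the queue is processed as follows.
\begin{enumerate}
\item If $f'$ is not in the span of the $f_i$, add the triple to the list and its children to the queue.
\item If $f'=\sum\alpha_if_i$, check whether $g'(\,\cdot+c')=\sum\alpha_ig_i(\,\cdot+c_i)$, and reject if not.
\end{enumerate}
When the queue is empty, accept if and only if the errors of all listed triples vanish on $E$.

Both steps can be carried out by Lemma~\ref{lem:relations}. The $f_i$ are linearly independent, so their number is at most the dimension $m$ of the representation of $f$. Hence at most $1+m|\D|$ triples are processed. Each arises from the first in at most $m$ generations, so it has polynomial bit length.

If the identity holds, then all errors are zero. As $A\Z^d=\Z^d$, every check succeeds, and we accept. Conversely, suppose that we accept. The error of each processed triple then lies in the span of the errors of the listed triples. This span is therefore closed under all $\Lambda_j$. Its elements vanish on $E$, so they vanish everywhere. In particular, the error of $(f,g,c)$ is zero.
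\end{proof}

\subsection{Local rules}

Choose the least $L\ge1$ with $A^{-1}Q^{-L}[0,1]^d\subseteq(-1,1)^d$. For letters $b\not\approx b'$ of $\B$, the first $L$ edges of an infinite path from $(b,b')$ give a position $i\in\D^{(L)}$ with $\vartheta^L_i(b)\not\approx\vartheta^L_i(b')$. Let $\mathcal I$ contain one such position for each pair. Then $|\mathcal I|\le|\B|^2$, and the classes $[\vartheta^L_i(b)]$, $i\in\mathcal I$, determine $[b]$.

Given $s\in\Q^d$, put $c_i=\lfloor A^{-1}(Q^{-L}i-s)\rfloor$. We say that $x\in\X_\theta$ \emph{$(A,s)$-determines} $y\in\X_\vartheta$ if there are tables $T_i\colon\A^E\to\B/{\approx}$ such that
\begin{equation}\label{eq:tables}
[\vartheta^L_i(y_{An})]=T_i\bigl((\sigma_{n+c_i}x)|_E\bigr)\qquad\text{for all }n\in\Z^d,\ i\in\mathcal I .
\end{equation}

\begin{lemma}\label{lem:local}
Let $x\in\X_\theta$, $y\in\X_\vartheta$ and $s\in\Q^d$, and consider the condition
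\begin{equation}\label{eq:star}
\text{$x$ $(A,s)$-determines $y$, and $y$ $(A^{-1},-A^{-1}s)$-determines $x$.}
\end{equation}
\begin{enumerate}
\item[(i)] If an $A$-conjugacy with offset $s$ maps $x$ to $y$, then \eqref{eq:star} holds.
\item[(ii)] If \eqref{eq:star} holds, then some $A$-conjugacy maps $x$ to $y$.
\item[(iii)] For cyclic points given by their codes, \eqref{eq:star} is decidable in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\sigma_nx$ and $\sigma_{n'}x$ agree on $c_i+E$. Their difference set misses $c_i+(-1,2)^d$. By \eqref{eq:equivariant} and the choice of $L$ and $c_i$, the set $\Delta(\sigma_{An}y,\sigma_{An'}y)$ misses the box $Q^{-L}(i+[0,1]^d)$. On the other hand, it contains
\[
Q^{-L}\bigl(i+\Delta(\vartheta^L_i(y_{An}),\vartheta^L_i(y_{An'}))\bigr),
\]
which is a subset of that box. Hence $\vartheta^L_i(y_{An})\approx\vartheta^L_i(y_{An'})$, and $T_i$ exists. The same argument applies to the inverse map.

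(ii) By \eqref{eq:tables}, $[y_{An}]$ is a function of a bounded window of $x$ around $n$. By \eqref{eq:inj} and compactness, $y_m$ is a function of the classes of the letters of $y$ in a bounded window around $m$. So the map $\sigma_nx\mapsto\sigma_{An}y$ is uniformly continuous. The same holds for its inverse, and by minimality the map extends to an $A$-conjugacy $\X_\theta\to\X_\vartheta$.

(iii) Label the classes by integers, so that $g(n)=[\vartheta^L_i(y_n)]$ is a regular function. For each $P\in\A^E$, Lemma~\ref{lem:relations} either shows that $P$ does not occur in $x$, or finds $n_P$ with $(\sigma_{n_P}x)|_E=P$. In the second case, we must have $T_i(P)=g(An_P-Ac_i)$. With this table, $f(n)=T_i((\sigma_nx)|_E)$ is regular, and \eqref{eq:tables} says that $f(n)=g(An-Ac_i)$ for all $n$. Proposition~\ref{prop:equal} decides this. The other half of \eqref{eq:star} is symmetric.
\end{proof}

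\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has three steps.
\begin{enumerate}
\item Compute the code of one $\theta$-periodic point $x\in\X_\theta$, using Lemma~\ref{lem:cyclic} with $s=0$.
\item Compute the set $\mathcal S$ of Proposition~\ref{prop:list}. Keep the elements that are periodic under $Q$, and represent them in $[0,1)^d$.
\item For each such $s$, list the periodic points $y\in\X_\vartheta$ of $\Theta_s$, using Lemma~\ref{lem:cyclic} for $\vartheta$. Output $(s,x,y)$ if \eqref{eq:star} holds.
\end{enumerate}
The periods in step (2) are small, and so is the number of pairs $(s,y)$. By Lemma~\ref{lem:local}(iii), the running time is polynomial.

Each class of $A$-conjugacies contains exactly one $\Phi$ with offset $s\in[0,1)^d$, and this $s$ is kept in step (2). Apply \eqref{eq:commute} with an exponent $p$ for which $\theta^px=x$. It shows that $y=\Phi(x)$ is periodic under $\Theta_s$. By Lemma~\ref{lem:local}(i), the triple $(s,x,y)$ is output.

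Conversely, let $(s,x,y)$ be output. By Lemma~\ref{lem:local}(ii) and minimality, there is a unique $A$-conjugacy $\Phi$ with $\Phi(x)=y$. For a suitable $p$, the two sides of \eqref{eq:commute} agree at $x$. Both intertwine $\sigma_n$ with $\sigma_{AQ^pn}$, so they agree everywhere, and $\Phi$ has offset $s$. The output is therefore in bijection with the classes of $A$-conjugacies.
\end{proof}

\begin{remark}\label{rem:compose}
By continuity, \eqref{eq:tables} holds for every point and its image under $\Phi$. So the tables $T_i$ compute the classes $[\Phi(x')_n]$ for all $x'\in\X_\theta$. For $\vartheta=\theta$, this allows us to multiply listed symmetries in polynomial time. By \eqref{eq:commute}, $\Phi_1\Phi_2$ has linear part $A_1A_2$ and offset $A_1s_2+s_1$. Hence $\sigma_m\Phi_1\Phi_2$, with $m=\lfloor A_1s_2+s_1\rfloor$, is on the list for $A_1A_2$. It is identified by the classes of the letters of $\sigma_m\Phi_1(\Phi_2x)$ on $E$. Indeed, two periodic points of $\Theta_s$ with the same classes on $E$ coincide, as one sees by applying a high power of $\Theta_s$ that fixes both.
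\end{remark}

\begin{remark}
The supertile-shuffling symmetries of \cite{BLM25} occur in the lists for the at most $2^dd!$ signed permutation matrices commuting with $Q$, and they are easy to single out. Such a matrix induces a permutation $j\mapsto A\odot j$ of each block $\D^{(k)}$, which acts digit by digit. The defining condition on the letter permutation $\tau$ is that $\tau\theta^k_j=\theta^k_{A\odot j}\tau$ for all $j$ and all large $k$. Since every letter occurs in some $\theta^k(a)$, comparing $k$ with $k+1$ reduces this condition to the case $k=1$. By primitivity, one value of $\tau$ then determines all others. This leaves $|\A|$ candidates for each matrix.
\end{remark}

\section{The full normaliser}\label{sec:full}

In this section, $Q$ is scalar. The limiting proportion of positions at which $\theta^k(a)$ and $\theta^k(b)$ differ is the Lebesgue measure of $\Delta(a,b)$. So the reduction $\bar\theta$ identifies $a$ and $b$ exactly when $\Delta(a,b)$ is a null set. This relation is respected by the columns. If $\theta$ is primitive, then so is $\bar\theta$, and the identification of letters maps $\X_\theta$ onto $\X_{\bar\theta}$.

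\begin{proposition}\label{prop:norm}
Let $\theta$ be primitive and hypercubic, with $\bar\theta$ aperiodic. Then the linear part of every $\Phi\in\NN(\X_\theta)$ has small norm.
\end{proposition}

\begin{proof}
The substitution $\theta$ is aperiodic because $\bar\theta$ is. Two points $x,x'$ have the same image in $\X_{\bar\theta}$ exactly when $\Delta(x,x')$ is null. By \eqref{eq:equivariant}, $\Phi$ therefore descends to an extended symmetry of $\X_{\bar\theta}$ with the same linear part $A$. An infinite path in the pair graph of $\theta$ either projects to one for $\bar\theta$, or visits a pair with a null difference set. Paths of the second kind contribute a null set. So, after replacing $\theta$ by $\bar\theta$, we may assume that $\Delta(a,b)$ has positive measure whenever $a\ne b$.

Let $\lambda$ be a supporting integer vector, bounded below on the non-empty set $\Delta(y,y')$. By the Lebesgue density theorem, there are cubes $Q^{-k}(n+[0,1]^d)$ in which $\Delta(y,y')$ has relative measure arbitrarily close to $1$. These relative measures are among the finitely many measures of the sets $\Delta(a,b)$, so one of them equals $1$. After applying a power of $\theta$, we may thus assume that the closed set $\Delta(y,y')$ contains a unit cube. Then
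\[
h(z)=\min\{\lambda\cdot z':z'\in\Delta(y,y')\cap(z+\Z^d)\}
\]
defines a $\Z^d$-periodic function on all of $\R^d$. We describe its values in two ways.

For each pair $a\ne b$ that occurs in $(y,y')$, let $t(a,b)=\min\{\lambda\cdot n:(y_n,y'_n)=(a,b)\}$. For $z\in(0,1)^d$, we have $z+n\in\Delta(y,y')$ exactly when $z\in\Delta(y_n,y_n')$. So $h(z)-\lambda\cdot z$ is one of the numbers $t(a,b)$. Hence, at points with no integer coordinate, $h$ takes values in a union $J$ of at most $|\A|^2$ closed intervals of length $\|\lambda\|_1$.

Now let $s$ be the offset of $\Phi$, and put $\mu=A^{\mathsf T}\lambda$. Apply the same reasoning to $\mu$ and the pair $(\Phi^{-1}y,\Phi^{-1}y')$, using \eqref{eq:equivariant} and $A\Z^d=\Z^d$. It shows that $h(Az+s)-\mu\cdot z$ takes at most $|\A|^2$ values for $z\in(0,1)^d$. For a dense set of such $z$, we have $h(Az+s)\in J$. So the interval $\{\mu\cdot z:z\in[0,1]^d\}$ is covered by at most $|\A|^2$ translates of $J$. Comparing lengths gives
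\[
\|A^{\mathsf T}\lambda\|_1\le|\A|^4\,\|\lambda\|_1 .
\]
By Proposition~\ref{prop:span}, this holds for $d$ independent integer vectors $\lambda$ of small norm. Cramer's rule now shows that $A$ has small norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By Proposition~\ref{prop:norm}, only a small number of matrices need to be considered, and they all commute with $Q$. Apply Theorem~\ref{thm:main} to each of them, and multiply the results as in Remark~\ref{rem:compose}.
\end{proof}

In small cases, difference sets give the normaliser by hand.

\begin{example}
We determine the normaliser of the primitive `manta ray' substitution, which is left open in \cite[Sec.~6.3]{BLM25}. Its letters are $c_i$, with $c\in\{0,1,2\}$ and $i\in\Z/3\Z$, and its block is $5\times5$. The columns on the border fix $c$. The central column sends $(0,1,2)$ to $(2,0,0)$, its four neighbours send it to $(0,2,1)$, and the remaining four send it to $(0,1,1)$. The index $i$ increases by one in the lower right corner and is unchanged elsewhere.

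The set $\Delta(1_i,2_i)$ is a null carpet that meets the open unit square. For all other pairs of distinct letters, $\Delta=[0,1]^2$. The supertile $\theta(0_0)$ contains a constant $2\times2$ block of letters $0_0$, and also this block with one letter replaced by $2_0$. Inflating them gives, in the limit, a pair whose difference set is a quadrant. The images of this pair in $\X_{\bar\theta}$ differ exactly on a quadrant, so $\bar\theta$ is aperiodic.

Let $\Phi\in\NN(\X_\theta)$. By \eqref{eq:equivariant}, the image of the quadrant under $v\mapsto Av+s$ is a union of unit squares. So $A$ is a signed permutation matrix and $s\in\Z^2$. After composing $\Phi$ with a shift, this affine map preserves $[0,1]^2$. Then \eqref{eq:equivariant} shows that $\Phi(x)_0=\tau(x_0)$ for a permutation $\tau$ that preserves the null pairs. In particular, $\tau$ permutes the letters $0_i$. Equation \eqref{eq:commute} becomes $\tau\theta^p_j=\theta^p_{A\odot j}\tau$.

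Choose $j$ with one digit in the lower right corner and all other digits at the midpoint of a side. Then $\theta^p_j$ is not the identity, whereas $\theta^p_{A\odot j}$ is the identity unless $A$ fixes that corner. So $A$ is the identity or the reflection fixing that corner. In both cases $\tau$ commutes with all columns of $\theta^p$, and it is determined by $\tau(0_0)$. Both matrices and all three rotations of the index do occur. Hence
\[
\NN(\X_\theta)\cong(\Z^2\rtimes C_2)\times C_3 .
\]
The further letter map $c_i\mapsto(c+1)_i$ proposed in \cite{BLM25} is not a symmetry for the rule printed there, since it does not preserve the null pairs.
\end{example}

\section{A counterexample}\label{sec:counter}

Cabezas and Petite \cite{CP} obtain large normalisers from Toeplitz shifts with one singular orbit in the odometer. We superimpose several such shifts, with singular points whose differences have an exponentially large denominator.

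\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $q=2^m-1$, and write $\Z_2$ for the $2$-adic integers. For non-zero $\omega\in\Z_2^2$, let $\nu(\omega)$ be the largest $k$ with $\omega\in2^k\Z_2^2$. Put
\[
z_i=(-2^i/q,\,0)\quad(0\le i<m),\qquad H=\{0,z_0,\dots,z_{m-1}\}\subset\Q^2\cap\Z_2^2 .
\]
We have $z_i=2z_{i-1}$ for $i\ge1$, and $z_0=(1,0)+2z_{m-1}$. So each $z\in H$ can be written as $j(z)+2z'$ with $j(z)\in\D=\{0,1\}^2$, where $z\mapsto z'$ is a permutation of $H$.

\emph{The substitution.} For $\omega\in\Z_2^2\setminus H$, let $a^\omega\colon H\to\Z/2\Z$ be the function $z\mapsto\nu(\omega-z)\bmod2$. Let $\A$ be the set of these functions. If $\nu(\omega)=r$, then $\nu(\omega-z_i)=\min(r,i)$ for $i\neq r$. Each $r<m$ thus contributes at most two letters, and all $r\ge m$ together contribute two. Hence $|\A|\le2m+2$. Define
\[
\theta_j(a)(z)=\begin{cases}1+a(z'),&j=j(z),\\0,&\text{otherwise.}\end{cases}
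\]
Then $\theta^k_j(a^\omega)=a^{2^k\omega+j}$ for all $j\in\D^{(k)}$.

The map $\omega\mapsto a^\omega$ is locally constant. So, for large $k$, each letter is the value of a constant column of $\theta^k$, and $\theta$ is primitive. For $\omega\notin H+\Z^2$, put $x^\omega_n=a^{\omega+n}$. By local constancy, every finite pattern of $x^\omega$ occurs in a supertile, so $x^\omega\in\X_\theta$. Suppose that $u\ne0$ were a period of $x^\omega$. By density, we would have $\nu(\eta+u)\equiv\nu(\eta)\pmod2$ for all $\eta\notin\{0,-u\}$, which fails for suitable $\eta$ near $0$. By minimality, $\theta$ is aperiodic.

\emph{The linear parts.} Let $\Gamma\le\GL(2,\Z)$ be the group of linear parts of $\NN(\X_\theta)$. If $A\equiv I\pmod q$, then
\[
\Phi(x)_n(z)=x_{A^{-1}(n-z)+z}(z)\qquad(n\in\Z^2,\ z\in H)
\]
defines an $A$-conjugacy of the full shift over $(\Z/2\Z)^H$. Since $A$ preserves $\nu$ and the set $H+\Z^2$, we have $\Phi(x^\omega)=x^{A\omega}$. So $\Phi$ preserves $\X_\theta$, and $\Gamma$ has finite index in $\GL(2,\Z)$.

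Let $z^{(k)}$ be the $k$th iterate of $z$ under $z\mapsto z'$. The letters $\theta^k_j(a)$ and $\theta^k_j(b)$ differ at $z$ exactly when $j=z-2^kz^{(k)}$ and $a(z^{(k)})\ne b(z^{(k)})$. Dividing by $2^k$ and passing to the limit gives
\[
\Delta(a,b)=\{-z:z\in H,\ a(z)\ne b(z)\}.
\]
Each $z\in H$ distinguishes some two letters, so the union of all sets $\Delta(x,x')$ is $\Z^2-H$. By \eqref{eq:equivariant}, for each $A\in\Gamma$ this set is preserved by a map $v\mapsto Av+s$. It contains $0$ and $(1/q,0)$, and all its points have an integer second coordinate. Hence $q$ divides the lower left entry of $A$. The $q$ lower unitriangular matrices with lower left entries $0,\dots,q-1$ therefore lie in distinct cosets of $\Gamma$, and the index $r$ of $\Gamma$ is at least $q$.

\emph{Generators.} The commutator subgroup $F$ of $\mathrm{SL}(2,\Z)$ is free of rank $2$ and has index $24$ in $\GL(2,\Z)$. Let $e=[\Gamma:\Gamma\cap F]$. Then $\Gamma\cap F$ has index $re/24$ in $F$, so it is free of rank $1+re/24$. If $\NN(\X_\theta)$ is generated by $g$ elements, then so is its quotient $\Gamma$. Schreier's bound then gives $1+re/24\le1+e(g-1)$. Thus $g\ge1+q/24$.
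\end{proof}

\end{document}
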